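# A short proof of anomalous dissipation for all initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgindi and Liss constructed an incompressible flow on $\mathbb T^2$, smooth in time and with spatial modulus of continuity $s(1+|\log s|^4)$, that anomalously dissipates every smooth mean-zero scalar. We give a short proof of their theorem using the energy identity, the maximum principle and integration by parts. The proof gives more: a single such flow dissipates any prescribed fraction, less than one, of the energy of every mean-zero $L^2$ datum, at every positive diffusivity.

## 1. Introduction

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ consider

$$
\partial_t f^\kappa+u\cdot\nabla f^\kappa=\kappa\Delta f^\kappa,\qquad f^\kappa(0)=f_0, \tag{1}
$$

where $u$ is bounded and divergence-free. We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm on $L^2$. For $\kappa>0$ the energy identity reads

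$$
\mathcal E_\kappa:=2\kappa\int_0^T\|\nabla f^\kappa\|^2\,dt=\|f_0\|^2-\|f^\kappa(T)\|^2 .
$$

*Anomalous dissipation* means $\liminf_{\kappa\to0}\mathcal E_\kappa>0$. The *transport equation* is (1) with $\kappa=0$. Put $\omega(s)=s(1+|\log s|^4)$.

**Theorem A** (Elgindi–Liss [9, Theorem 1]). *Fix $T>0$. There is a divergence-free $u$, lying in $C^\infty([0,T];C^\alpha(\mathbb T^2))$ for every $\alpha\in(0,1)$ and satisfying $|u(t,z)-u(t,z')|\le C\omega(|z-z'|)$, for which every nonzero smooth mean-zero datum exhibits anomalous dissipation and solutions of the transport equation are non-unique.*

We prove the following stronger statement.

**Theorem 1.** *Let $T>0$ and $0<\varepsilon<1$. There is a divergence-free $u:[0,T]\times\mathbb T^2\to\mathbb R^2$ with these properties.*

**(a)** *$u\in C^\infty([0,T];C^\alpha(\mathbb T^2))$ for every $\alpha\in(0,1)$, and $|u(t,z)-u(t,z')|\le C_\varepsilon T^{-1}\omega(|z-z'|)$.*

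**(b)** *For every $\kappa>0$ and every mean-zero $f_0\in L^2$,*

$$
\|f^\kappa(T)\|\le\varepsilon\|f_0\|,\qquad\text{that is,}\qquad \mathcal E_\kappa\ge(1-\varepsilon^2)\|f_0\|^2 .
$$

**(c)** *The transport equation has infinitely many bounded weak solutions for every bounded datum.*

Taking $\varepsilon=1/2$ gives Theorem A. The factor $T^{-1}$ is also present in [9], where general $T$ is reached by rescaling time. Section 5.1 shows that it can be removed from Theorem A.

### Previous results

Drivas, Elgindi, Iyer and Jeong [7] gave the first deterministic example of anomalous dissipation. They introduced for this purpose the alternating sawtooth shears that we also use. Colombo, Crippa and Sorella [4] gave examples in the supercritical Obukhov–Corrsin range. Armstrong and Vicol [2] treated all $H^1$ data, along a sequence of diffusivities, with a $C^\alpha$ field, $\alpha<1/3$.

To my knowledge, the only complete proof of Theorem A is the original one. It proves a sharp lower bound on inviscid $H^1$ growth by a forwards–backwards principle, first at discrete times and then at all times. It proves a matching upper bound in $H^{1+s}$ by interpolation and a Kato–Ponce inequality. It then applies the balanced-growth criterion of [7]. Non-uniqueness is obtained for a modified field, again following [7].

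Two later results are stronger in other directions.

* Hess-Childs and Rowan [10] obtain $\|f^\kappa(T)\|\to0$ as $\kappa\to0$, uniformly over normalized mean-zero data, with $u\in L^\infty_tC^\alpha_x$ for any fixed $\alpha<1$. They build on the Alberti–Crippa–Mazzucato mixer. They remark that a substantially more complicated refinement would give $C^\infty_tC^\alpha_x$ for all $\alpha<1$.
* Liss, Luan and Tan [12] reach every concave non-Osgood modulus, with a field that depends on the datum. They follow Fourier mass through alternating cones directly in the diffusive equation. They estimate the leakage of single modes, and handle superpositions by choosing the phases of the shears according to the datum.

### What is new

Like [12], we follow Fourier mass through cones. The proof has two new ingredients.

1. **A leakage bound in operator norm** (Lemma 2). A sawtooth shear moves almost everything in one Fourier cone into the other, uniformly in the diffusivity and the datum. Summing the errors shows that a cascade of shears almost annihilates a whole cone.
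2. **Duality.** By taking adjoints, the time-reversed cascade leaves almost nothing in that cone, whatever the datum. We run the reversed cascade first, and then a forward cascade that almost annihilates the other cone.

None of the steps of the original proof listed above is needed. We never estimate the growth of a Sobolev norm or approximate a diffusive solution by an inviscid one. The whole proof is in Sections 2–4.

Our field differs from that of [9], since its Lipschitz norm blows up at both ends of $[0,T]$. We do not address the Obukhov–Corrsin bounds of [9, Theorem 2].

### Standard facts and notation

For $\kappa>0$ and $f_0\in L^2$, equation (1) has a unique solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$. It conserves the mean and obeys the energy identity and the maximum principle. In particular, solution operators are contractions on $L^2$. Integration by parts shows that the adjoint of the solution operator on $[0,\tau]$ for the field $u(t)$ is the solution operator for $-u(\tau-t)$.

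We allow complex-valued scalars. The frequency $(k,\ell)$ refers to $e^{i(kx+\ell y)}$. The letter $C$ denotes absolute constants.

## 2. One shear

For an integer $N\ge1$ let

$$
U_N(y)=\operatorname{dist}\big(y,\tfrac{2\pi}{N}\mathbb Z\big),\qquad 
\Gamma_N=\{(k,\ell)\in\mathbb Z^2:\ |k|\ge N,\ |\ell|\le2|k|\}.
$$

The sawtooth $U_N$ has slope $\pm1$ and corners at $\frac\pi N\mathbb Z$. Let $\Pi_N$ be the Fourier projection onto $\Gamma_N$.

**Lemma 2.** *Let $a\ge0$ be smooth on $[0,\tau]$, with $K:=\int_0^\tau a\,dt\ge1$. Let $S$ be the solution operator of (1) on $[0,\tau]$ for the field $(a(t)U_N(y),0)$ and any $\kappa>0$. Then*

$$
\|\Pi_NS\,\Pi_N\|\le C_0K^{-2/5},
$$

*where $C_0$ is an absolute constant.*

**Proof.** Both $S$ and $\Pi_N$ preserve the $x$-frequency, so we may fix $k$ with $|k|\ge N$. Write the solution as $e^{ikx}g(t,\eta)$, where $\eta=|k|y\in\mathbb R/2\pi|k|\mathbb Z$. In this proof, primes, norms and unlabelled integrals refer to $\eta$. Then

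$$
\partial_tg+iaWg=\nu(g''-g),\qquad \nu=\kappa k^2,\quad W(\eta)=kU_N(\eta/|k|).
$$

Here $W'=\pm1$, and the corners of $W$ are equally spaced at distance $d=\pi|k|/N\ge\pi$. Let $h$ solve the backward equation

$$
-\partial_th+iaWh=\nu(h''-h).
$$

Then $I:=\int gh$ is independent of time. Frequencies $|\ell|\le2|k|$ in $y$ have size at most $2$ in $\eta$. By duality, it therefore suffices to prove $|I|\le CK^{-2/5}$ whenever $g(0)$ and $h(\tau)$ are trigonometric polynomials with

$$
\|g(0)\|=\|h(\tau)\|=1,\qquad \|g'(0)\|\le2,\qquad\|h'(\tau)\|\le2 .
$$

Since $aW$ is bounded, $g$ and $h$ lie in $H^1_tL^2\cap L^2_tH^2$, which justifies the computations below. The energy identity gives

$$
\|g(t)\|,\ \|h(t)\|\le1,\qquad \nu\int_0^\tau\big(\|g'\|^2+\|h'\|^2\big)\,dt\le1. \tag{2}
$$

*Step 1: there is little mass near the corners.* Let $0<\delta\le1$, and let $B$ be the set of points within distance $\delta$ of a corner. Split the circle into arcs $J$ of length $d$. For $q=g(0)$ or $q=h(\tau)$,

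$$
\sum_J\max_J|q|^2\le\int\big(d^{-1}|q|^2+2|q||q'|\big)\le5 .
$$

Every translate of $B$ meets each $J$ in a set of measure $2\delta$. So the integral of $|q|^2$ over any translate of $B$ is at most $10\delta$.

Next, $(\partial_t-\nu\partial_\eta^2+2\nu)|g|^2=-2\nu|g'|^2\le0$, and hence

$$
|g(t)|^2\le e^{-2\nu t}\,e^{\nu t\partial_\eta^2}|g(0)|^2 .
$$

The same holds for $h$ backward in time. The heat semigroup is an average of translations, so

$$
\int_B|g(t)|^2\le10\delta\,e^{-2\nu t},\qquad \int_B|h(t)|^2\le10\delta\,e^{-2\nu(\tau-t)}. \tag{3}
$$

*Step 2: a commutator identity.* Let $V$ be the convolution of $W'$ with a standard mollifier supported in $[-\delta,\delta]$. Then

$$
|V|\le1,\qquad|1-VW'|\le2\cdot\mathbf 1_B,\qquad|V'|\le C\delta^{-1},\qquad|V''|\le C\delta^{-2}\mathbf 1_B .
$$

Set $M(t)=\int Vg'h$, so that $\dot M=\int\big(-\partial_tg\,(Vh)'+Vg'\,\partial_th\big)$. Substituting the two equations and integrating by parts gives

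$$
\begin{aligned}
\dot M&=\int(iaW+\nu)(Vgh)'-\nu\int\big(V'g''h+V(g'h')'\big)\\
&=-ia\int VW'gh+\nu\int g'\,(V''h+2V'h').
\end{aligned}
$$

Write $VW'=1-(1-VW')$ and integrate in time:

$$
iKI=M(0)-M(\tau)+i\int_0^\tau a\int(1-VW')gh\;dt+\nu\int_0^\tau\!\!\int g'\,(V''h+2V'h')\;dt. \tag{4}
$$

We bound the terms on the right.

* We have $|M(0)|\le2$ and $|M(\tau)|=\big|\int g(\tau)\,(Vh(\tau))'\big|\le C\delta^{-1}$.
* By (3), the term containing $1-VW'$ is at most $20K\delta$.
* By (2), the term containing $V'$ is at most $C\delta^{-1}$.
* By (2) and (3), the term containing $V''$ is at most
$$
C\delta^{-2}\Big(\nu\int_0^\tau\|g'\|^2dt\Big)^{1/2}\Big(\nu\int_0^\tau\!\!\int_B|h|^2\,dt\Big)^{1/2}\le C\delta^{-3/2}.
$$

Thus $|I|\le C(\delta+K^{-1}\delta^{-3/2})$. Take $\delta=K^{-2/5}$. ∎

## 3. One cascade

A tilde denotes the object obtained by exchanging the two coordinates. For example, $\tilde\Pi_N$ projects onto $\tilde\Gamma_N=\{|\ell|\ge N,\ |k|\le2|\ell|\}$.

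For $j\ge1$ set

$$
N_j=2^{j-1},\qquad K_j=A\,j^{11/4},\qquad\tau_j=c\,T\,j^{-5/4}.
$$

Choose the absolute constant $c$ so that $\sum_j\tau_j=T/2$. Choose $A=A(\varepsilon)\ge1$ so that

$$
\sum_jC_0K_j^{-2/5}=C_0A^{-2/5}\sum_jj^{-11/10}\le\frac\varepsilon2 . \tag{5}
$$

Let $t_0=0$ and $t_j=\tau_1+\dots+\tau_j$. Fix $\psi\in C_c^\infty((0,1))$ with $\psi\ge0$ and $\int\psi=1$. For $t\in[t_{j-1},t_j]$ define

$$
v(t,x,y)=\frac{K_j}{\tau_j}\,\psi\Big(\frac{t-t_{j-1}}{\tau_j}\Big)\times
\begin{cases}(U_{N_j}(y),\,0),&j\text{ odd},\\ (0,\,U_{N_j}(x)),&j\text{ even},\end{cases}
$$

and put $v(T/2)=0$. This field is bounded and divergence-free. Fix any $\kappa>0$, and let $P$ be the solution operator for $v$ on $[0,T/2]$.

**Lemma 3.** $\|P\,\Pi_1\|\le\varepsilon/2$.

**Proof.** Let $S_j$ be the solution operator on $[t_{j-1},t_j]$. Let $Q_j=\Pi_{N_j}$ for odd $j$ and $Q_j=\tilde\Pi_{N_j}$ for even $j$.

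Suppose $j$ is odd. Functions in the range of $S_jQ_j$ contain only frequencies with $|k|\ge N_j$. Such a frequency either lies in $\Gamma_{N_j}$, or satisfies $|\ell|>2|k|$ and so lies in $\tilde\Gamma_{N_{j+1}}$. Therefore Lemma 2 gives

$$
\|(1-Q_{j+1})S_jQ_j\|\le\|Q_jS_jQ_j\|\le C_0K_j^{-2/5}.
$$

By symmetry the same holds for even $j$.

Let $f_0=Q_1f_0$ have norm one, and put $f_j=S_jf_{j-1}$. Splitting $f_{j-1}$ into $Q_jf_{j-1}$ and $(1-Q_j)f_{j-1}$ gives

$$
\|(1-Q_{j+1})f_j\|\le C_0K_j^{-2/5}+\|(1-Q_j)f_{j-1}\| .
$$

By (5), $\|(1-Q_{j+1})f_j\|\le\varepsilon/2$ for all $j$.

Now let $j\to\infty$ with $\kappa$ fixed. The solution is continuous in $L^2$ on $[0,T/2]$, so $f_j\to Pf_0$. Also $Q_{j+1}\to0$ strongly, because $N_j\to\infty$. Hence $Q_{j+1}f_j\to0$, and $\|Pf_0\|\le\varepsilon/2$. ∎

## 4. Proof of Theorem 1

Run the cascade backward, and then run its mirror image forward:

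$$
u(t)=\begin{cases}-v(T/2-t),&0\le t\le T/2,\\ \tilde v(t-T/2),&T/2\le t\le T.\end{cases}
$$

The solution operators on the two halves are $P^*$ and $\tilde P$. Lemma 3 gives, by duality and by symmetry,

$$
\|\Pi_1P^*\|\le\varepsilon/2,\qquad\|\tilde P\,\tilde\Pi_1\|\le\varepsilon/2\qquad\text{for every }\kappa>0. \tag{6}
$$

**Dissipation (b).** If $f_0$ has mean zero, so does $w=P^*f_0$. Every nonzero frequency outside $\Gamma_1$ lies in $\tilde\Gamma_1$, so $w=\Pi_1w+\tilde\Pi_1(1-\Pi_1)w$. By (6),

$$
\|f^\kappa(T)\|=\|\tilde Pw\|\le\|\Pi_1P^*f_0\|+\|\tilde P\,\tilde\Pi_1\|\,\|w\|\le\varepsilon\|f_0\| .
$$

**Regularity (a).** Since $v$ vanishes near $t=0$, it suffices to treat $v$. We have $0\le U_N\le\pi/N$ and $|U_N'|=1$, so $\|U_N\|_{C^\alpha}\le CN^{\alpha-1}$. Also $K_j/\tau_j=Aj^4/(cT)$. Hence, for $t\in[t_{j-1},t_j]$ and $n\ge0$,

$$
\|\partial_t^nv(t)\|_{C^\alpha}\le C_{n,\varepsilon,T}\;j^{4+5n/4}\,2^{-(1-\alpha)j}.
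$$

The field vanishes near each $t_j$, and by this bound all its time derivatives tend to $0$ in $C^\alpha$ as $t\to T/2$. Thus $v\in C^\infty([0,T/2];C^\alpha)$.

For the modulus, let $s=|z-z'|>0$ and $r=2^js$. Then $j\le|\log_2s|+\log_2^+r$. For $t\in[t_{j-1},t_j]$,

$$
|v(t,z)-v(t,z')|\le\frac{CA}{T}\,j^4s\min(1,r^{-1})\le\frac{CA}{T}\,\omega(s),
$$

because $(\log_2^+r)^4\min(1,r^{-1})$ is bounded.

**Non-uniqueness (c).** Let $f_0$ be bounded. The solutions $f^\kappa$ are uniformly bounded. For each smooth $\varphi$, the functions $t\mapsto\int f^\kappa\varphi$ are Lipschitz uniformly in $\kappa\le1$. By Arzelà–Ascoli, along a sequence $\kappa\to0$, the functions $f^\kappa(t)$ converge weakly for every $t$. The limit $f$ is a bounded, weakly continuous solution of the transport equation with datum $f_0$. By (6),

$$
\|\Pi_1f(T/2)\|\le\tfrac\varepsilon2\|f_0\|. \tag{7}
$$

On compact subintervals of $(0,T)$ the field $u$ is Lipschitz. So characteristics give a transport solution $\theta$ on $(0,T)$ with $\theta(T/2)=\sin x$. It satisfies $|\theta|\le1$ and $\|\theta(t)\|=\|\sin x\|$. Since $\frac{d}{dt}\int\theta\varphi=\int\theta\,u\cdot\nabla\varphi$ is bounded, $\theta$ extends to a weakly continuous solution on $[0,T]$, with $\|\theta(0)\|\le\|\sin x\|$.

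Let $f$ be the solution of the first paragraph with datum $\theta(0)$. Since $\Pi_1\theta(T/2)=\sin x$, inequality (7) shows that $f\ne\theta$. Thus $\theta-f$ is a nonzero bounded solution with zero datum. Adding its multiples to a solution with any given bounded datum proves (c). ∎

## 5. Two complements

These are not needed for Theorem 1. They concern the constant and the exponent in the modulus of continuity.

### 5.1. Theorem A holds with $C$ independent of $T$

For $T\ge1$ this is contained in Theorem 1. For $T<1$, start from the field with final time $1$ and $\varepsilon=1/2$. Delete the shears $j\le n$, with their time intervals, from both cascades. Take $n$ even and so large that the remaining duration is at most $T$, and extend the field by zero up to time $T$. The field remains smooth in time, with an absolute constant in its modulus.

The proof of Lemma 3 now gives (6) with $\Pi_N,\tilde\Pi_N$ in place of $\Pi_1,\tilde\Pi_1$, where $N=2^n$. Non-uniqueness follows as before, using $\sin Nx$.

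Let $S$ be the solution operator on $[0,T]$. The projection $R=(1-\Pi_N)(1-\tilde\Pi_N)$ has finite rank $\rho$. The proof of (b) shows that $\|Sf\|\le\frac12\|f\|$ whenever $RP^*f=0$.

Let $f_0$ be real, continuous and nonconstant. Then $1,f_0,\dots,f_0^\rho$ are linearly independent. So for each $\kappa$ there is a polynomial $F$ of degree at most $\rho$ with $\|F(f_0)\|=1$ and $RP^*F(f_0)=0$. By equivalence of norms in finite dimensions, $F$ is $L$-Lipschitz on the range of $f_0$, with $L$ independent of $\kappa$.

By the maximum principle, $Sf(z)=\int f\,d\mu_z$ for continuous $f$, where the $\mu_z$ are probability measures. Since $S$ preserves integrals,

$$
D(f):=\|f\|^2-\|Sf\|^2=\int\big(S|f|^2-|Sf|^2\big)\,dz=\frac12\iiint|f(z')-f(z'')|^2\,d\mu_z(z')\,d\mu_z(z'')\,dz .
$$

This is the fluctuation–dissipation relation of [8]. It gives $\frac34\le D(F(f_0))\le L^2D(f_0)$. Hence $\mathcal E_\kappa\ge3/(4L^2)$ for all $\kappa>0$. ∎

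### 5.2. The exponent 4 can be replaced by any $p>3$

Elgindi and Liss remark that this holds for Theorem A. It also holds for Theorem 1, by narrowing the cones.

Let $m\ge1$ and $A\ge6$. In the proof of Lemma 2 take $K=A^2m^2$ and $\delta=1/(Am)$. Suppose the datum has frequencies in

$$
\Gamma_{N,m}=\{|k|\ge mN,\ |\ell|\le2|k|/m\},
$$

and test against frequencies $|\ell|\le Am|k|$. Then $d\ge\pi m$, $\|g'(0)\|\le2/m$ and $\|h'(\tau)\|\le\delta^{-1}$.

Step 1 now gives $\int_B|g(t)|^2\le10\delta m^{-1}e^{-2\nu t}$. For $h$ we use (2) in place of (3). Reversing time exchanges $g$ and $h$, so we may use (4) with their roles exchanged. The same four estimates yield

$$
|I|\le C\Big((\delta/m)^{1/2}+K^{-1}\big(\delta^{-1}+\delta^{-3/2}m^{-1/2}\big)\Big)\le\frac{C}{m\sqrt A}.
$$

We may assume $3<p\le4$. In Section 3 take $m_j=j^{p/3}$, $K_j=A^2m_j^2$ and $\tau_j$ proportional to $1/m_j$, and use the cones $\Gamma_{N_j,m_j}$. The first cone is still $\Gamma_1$. Since $m_{j+1}\le3m_j$, any frequency with $|k|\ge m_jN_j$ and $|\ell|>Am_j|k|$ lies in $\tilde\Gamma_{N_{j+1},m_{j+1}}$.

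The total leakage is therefore at most $CA^{-1/2}\sum_jm_j^{-1}$, which is below $\varepsilon/2$ for large $A$. So Lemma 3 holds. Finally, $K_j/\tau_j$ is proportional to $j^p$, and Section 4 applies with $p$ in place of $4$ and constants depending on $p$. ∎

## References

1. D. Albritton, R. Beekie, *Sharp uniform-in-diffusivity mixing rates for passive scalars in parallel shear flows*, arXiv:2511.18536.
2. S. Armstrong, V. Vicol, *Anomalous diffusion by fractal homogenization*, arXiv:2305.05048.
3. J. Bedrossian, M. Coti Zelati, *Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows*, Arch. Ration. Mech. Anal. 224 (2017).
4. M. Colombo, G. Crippa, M. Sorella, *Anomalous dissipation and lack of selection in the Obukhov–Corrsin theory of scalar turbulence*, Ann. PDE 9 (2023), article 21.
5. M. Coti Zelati, *Stable mixing estimates in the infinite Péclet number limit*, arXiv:1909.01310.
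6. N. Depauw, *Non unicité des solutions bornées pour un champ de vecteurs BV en dehors d'un hyperplan*, C. R. Math. Acad. Sci. Paris 337 (2003).
7. T. D. Drivas, T. M. Elgindi, G. Iyer, I.-J. Jeong, *Anomalous dissipation in passive scalar transport*, Arch. Ration. Mech. Anal. 243 (2022), 1151–1180.
8. T. D. Drivas, G. L. Eyink, *A Lagrangian fluctuation–dissipation relation for scalar turbulence. Part I*, J. Fluid Mech. 829 (2017).
9. T. M. Elgindi, K. Liss, *Norm growth, non-uniqueness, and anomalous dissipation in passive scalars*, arXiv:2309.08576.
10. E. Hess-Childs, K. Rowan, *A universal total anomalous dissipator*, arXiv:2501.18526.
11. K. L. Liss, K. Luan, *Uniform-in-diffusivity mixing by shear flows: stochastic and dynamical perspectives*, arXiv:2603.09238.
12. K. L. Liss, K. Luan, C. Tan, *Sharpness of the Osgood threshold for anomalous dissipation and non-uniqueness in passive scalar transport*, arXiv:2611.24784.

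**Further credits.** Lemma 2 is a uniform-in-diffusivity mixing estimate; for smooth shears, sharp estimates of this kind appear in [1, 5, 11]. The functional $M$ is a two-solution version of the cross term used in hypocoercivity [3]. A flow passing from fine to coarse scales appears in [10], where time reversal and adjoints are also used to pass from $L^1$ to $L^\infty$ bounds. Non-uniqueness through a reversed cascade goes back to Depauw [6]. No result from these papers is assumed in the proofs above.
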